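\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\cw}{\mathsf{ctw}}
\newcommand{\ola}{\textsc{Ola}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\pre}[1]{\pi_{\leq #1}}

\title{Short proofs for the complexity of layout parameters\\ in semi-complete digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A digraph is \emph{semi-complete} if every two of its vertices are joined by an arc in one or both directions. Barbero, Paul, and Pilipczuk proved two main theorems on cutwidth and optimal linear arrangement (\ola{}) in such digraphs. We give short, self-contained proofs of both.
\begin{itemize}
\item Computing either parameter is $\mathsf{NP}$-hard, with nearly tight running-time lower bounds under the Exponential Time Hypothesis. Our hard instance is the complement of a union of two cycle covers, and one counting argument bounds all its cuts.
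\item Deciding whether the cutwidth is at most $c$ has a polynomial Turing kernel. Our algorithm sorts the vertices by degree and outputs sliding windows of this ordering.
\end{itemize}
The windows have at most $14c+1$ vertices, whereas the original kernel is quadratic. This answers a question of the same authors, and it yields a linear bound on the size of minimal obstructions.
\end{abstract}

\section{Introduction}

All digraphs in this paper are nonempty and have no loops or parallel arcs. Two opposite arcs $(u,v)$ and $(v,u)$ are allowed, and are called \emph{symmetric}. A digraph is \emph{semi-complete} if every two distinct vertices are joined by at least one arc, and it is a \emph{tournament} if they are always joined by exactly one.

Fix an ordering of the vertices of a digraph $D$, and for each prefix count the arcs that enter it. The largest of these counts is the \emph{width} of the ordering, and their sum is its \emph{cost}. The least possible width is the \emph{cutwidth} $\cw(D)$, and the least possible cost is the \emph{\ola{}-cost} of $D$.

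\paragraph{Known results.}
Cutwidth entered the theory of tournaments through its connection with immersions~\cite{CFS12,CS11}. Fradkin~\cite{Fra11} showed that sorting by degree computes it exactly in tournaments, and within a factor of $2$ in semi-complete digraphs. For semi-complete digraphs on $n$ vertices, Fomin and Pilipczuk~\cite{FP13} test for width at most $k$ in time $2^{\Oh(\sqrt{k\log k})}n^{\Oh(1)}$, and for cost at most $k$ in time $2^{\Oh(k^{1/3}\sqrt{\log k})}n^{\Oh(1)}$.

Barbero, Paul, and Pilipczuk~\cite{BPP} then proved the two theorems that concern us. The first says that both problems are $\mathsf{NP}$-hard and that, under the Exponential Time Hypothesis (ETH), the exponents above are optimal up to the factor $\sqrt{\log k}$. The second reduces the question whether $\cw(D)\leq c$ to the same question for at most $n$ induced subdigraphs with at most $24c^2+40c+1$ vertices each. They asked whether this bound can be made linear. Later, DeVos and Nurse~\cite{DN} studied the maximization problem complementary to \ola{}. They have a short hardness argument that adds $n^3$ isolated vertices, but this blow-up is too large to give tight lower bounds.

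\paragraph{Our contribution.}
We reprove both theorems of~\cite{BPP}, the second in a stronger form. The only external facts used are the $\mathsf{NP}$-hardness of \textsc{3SAT} and the Sparsification Lemma.

For the lower bounds (Theorem~\ref{thm:lower}) we keep the plan of~\cite{BPP}. We start from not-all-equal satisfiability, use even cycles for variables and triangles for clauses, and pass to the complement. Triangles for such clauses also appear in the textbook reduction to \textsc{Max Cut}~\cite{Pap94}. Our change is to place the triangles \emph{on the vertices of the variable cycles}, which removes all connecting arcs and auxiliary vertices. Every vertex then lies on exactly one variable cycle and one triangle. The analysis in~\cite{BPP} needs a bound with five regimes and a case analysis of the clause gadget. Here it becomes the observation that a set of $i$ vertices is entered by at most $i$ arcs of each kind, and by at most one arc of each triangle.

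For the Turing kernel (Theorem~\ref{thm:kernel}) we keep Fradkin's sorting, and the idea from~\cite{BPP} of taking an interval together with the ends of the backward arcs that cross its boundary. We also use the standard device of uncrossing an ordering with a well-chosen cut~\cite{CS11,Nag12,KKT15,BPP}. What is new is the choice of that cut. In a semi-complete digraph, submodularity holds with a surplus of $|A\setminus B|\cdot|B\setminus A|$. Because of this surplus, it suffices to take a set $X$ minimizing
\[
(\text{number of arcs entering }X)+\bigl||X|-p\bigr|,
\]
where $p$ is the position at which we want to cut. This choice replaces the lean orderings, flows, and milestones of~\cite{BPP}, and the algorithm never has to compute $X$. The resulting kernel is linear, and so is the resulting bound on obstructions (Theorem~\ref{thm:obs}).

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes notation and the source problem of our reduction. Section~\ref{sec:cuts} proves three facts about cuts. Sections~\ref{sec:kernel} and~\ref{sec:obs} treat the kernel and the obstructions. Section~\ref{sec:lower} proves the lower bounds and depends only on Section~\ref{sec:prelim}. Section~\ref{sec:concl} contains closing remarks.

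\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.}
We write $[s,t]$ for the set of integers $i$ with $s\leq i\leq t$. Let $D$ be a digraph with vertex set $V$, and let $n=|V|$. An arc $(u,v)$ \emph{enters} a set $A\subseteq V$ if $u\notin A$ and $v\in A$. The number of arcs entering $A$ is $\delta_D(A)$, or simply $\delta(A)$. The set of the first $i$ vertices of an ordering $\pi$ is $\pre{i}$. Thus $\pi$ has width $\max_{i\in[0,n]}\delta(\pre{i})$ and cost $\sum_{i=0}^n\delta(\pre{i})$. Restricting an ordering shows that $\cw(D[W])\leq\cw(D)$ for every induced subdigraph $D[W]$.

\paragraph{Kernelization.}
A \emph{Turing kernel} is a polynomial-time algorithm that solves a parameterized problem with the help of an oracle for instances whose size is bounded in terms of the parameter. As in~\cite{BPP}, we measure this size by the number of vertices.

\paragraph{Exponential Time Hypothesis.}
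ETH asserts that for some $\varepsilon>0$, \textsc{3SAT} on $N$ variables cannot be solved in time $\Oh(2^{\varepsilon N})$. By the Sparsification Lemma~\cite{IPZ01}, it implies that \textsc{3SAT} on $m$ clauses cannot be solved in time $2^{o(m)}$.

An assignment \emph{NAE-satisfies} a formula if every clause has both a true and a false literal. Call a nonempty list of clauses \emph{tidy} if each clause consists of three literals on distinct variables, and each variable occurs in at least two clauses of the list. The next lemma is standard, and goes back to Schaefer~\cite{Sch78}.

\begin{lemma}\label{lem:nae}
NAE-satisfiability of tidy formulas with $m$ clauses is $\mathsf{NP}$-hard. Under ETH, it cannot be decided in time $2^{o(m)}$.
\end{lemma}
\begin{proof}
Take an instance of \textsc{3SAT}, and delete repeated literals and tautological clauses. We may assume that some clause remains. While a clause $C$ has fewer than three literals, replace it by $C\vee y$ and $C\vee\neg y$ for a new variable $y$. Next take one new variable $z$, and replace each clause $C=\ell_1\vee\ell_2\vee\ell_3$ by $(\ell_1,\ell_2,y_C)$ and $(\neg y_C,\ell_3,z)$, with $y_C$ new. Finally, list every clause twice. The result is tidy, and the number of clauses has grown by at most a constant factor.

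Negating all variables preserves NAE-satisfaction, so we may take $z$ to be false. If $C$ is true, then $y_C=\neg(\ell_1\vee\ell_2)$ NAE-satisfies both clauses that replace $C$. If $C$ is false, then neither value of $y_C$ does.
\end{proof}

\section{Cuts in semi-complete digraphs}\label{sec:cuts}

Throughout this section, $D$ is semi-complete. We first record the usual submodular inequality, keeping the term that is normally discarded.

\begin{lemma}\label{lem:sub}
For all $A,B\subseteq V$,
\[
\delta(A\cap B)+\delta(A\cup B)+|A\setminus B|\cdot|B\setminus A|\;\leq\;\delta(A)+\delta(B).
\]
\end{lemma}
\begin{proof}
An arc between $A\setminus B$ and $B\setminus A$, in either direction, enters exactly one of $A,B$ and neither of $A\cap B,A\cup B$. There are at least $|A\setminus B|\cdot|B\setminus A|$ such arcs. Every other arc contributes equally to $\delta(A)+\delta(B)$ and to $\delta(A\cap B)+\delta(A\cup B)$.
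\end{proof}

It follows that sets with small cuts are nested unless their sizes are close. A related statement about pairs of vertices appears in~\cite{BPP}.

\begin{lemma}\label{lem:nest}
If $|B|-|A|\geq\delta(A)+\delta(B)$, then $A\subseteq B$.
\end{lemma}
\begin{proof}
Otherwise $|A\setminus B|\geq 1$ and $|B\setminus A|=|B|-|A|+|A\setminus B|>\delta(A)+\delta(B)$, which contradicts Lemma~\ref{lem:sub}.
\end{proof}

The last fact is Fradkin's approximation~\cite{Fra11}, in the form given in~\cite{BPP}. Here $d^-$ and $d^+$ denote indegree and outdegree.

\begin{lemma}\label{lem:sort}
An ordering $\pi$ of $V$ by non-decreasing $d^-(v)-d^+(v)$ has width at most $2\cw(D)$.
\end{lemma}
\begin{proof}
For $A\subseteq V$ put $f(A)=|A|(n-|A|)+\sum_{v\in A}(d^-(v)-d^+(v))$. The sum equals $\delta(A)-\delta(V\setminus A)$. Also $|A|(n-|A|)=\delta(A)+\delta(V\setminus A)-r$, where $r\in[0,\delta(A)]$ counts the pairs of symmetric arcs between $A$ and $V\setminus A$. Hence $f(A)=2\delta(A)-r$ lies between $\delta(A)$ and $2\delta(A)$.

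Among sets of size $i$, the prefix $\pre{i}$ minimizes $f$. So if $A$ is the prefix of size $i$ of an ordering of minimum width, then $\delta(\pre{i})\leq f(\pre{i})\leq f(A)\leq 2\cw(D)$.
\end{proof}

\section{A linear Turing kernel for \textsc{Cutwidth}}\label{sec:kernel}

We derive the kernel from the following statement, which we use again in Section~\ref{sec:obs}.

\begin{proposition}\label{prop:windows}
Given a semi-complete digraph $D$ on $n$ vertices, integers $c,w\geq0$, and an ordering $\pi$ of $D$ of width at most $w$, one can compute in polynomial time at most $n$ induced subdigraphs of $D$, with at most $6c+4w+1$ vertices each, such that $\cw(D)\leq c$ holds exactly when all of them have cutwidth at most $c$.
\end{proposition}

\begin{theorem}\label{thm:kernel}
Given a semi-complete digraph $D$ on $n$ vertices and an integer $c\geq 0$, one can in polynomial time either determine that $\cw(D)>c$, or compute at most $n$ induced subdigraphs of $D$, with at most $14c+1$ vertices each, such that $\cw(D)\leq c$ holds exactly when all of them have cutwidth at most $c$. In particular, the problem has a Turing kernel with at most $n$ oracle calls on $\Oh(c)$ vertices each.
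\end{theorem}
\begin{proof}
Compute the ordering of Lemma~\ref{lem:sort}. If its width exceeds $2c$, then $\cw(D)>c$. Otherwise apply Proposition~\ref{prop:windows} with $w=2c$.
\end{proof}

We now prove the proposition. Fix $D$, $c$, $w$, and $\pi$. An \emph{$[s,t]$-chain} is a sequence $A_s\subset A_{s+1}\subset\dots\subset A_t$ of subsets of $V$ with $|A_i|=i$ and $\delta(A_i)\leq c$ for all $i\in[s,t]$. Thus $\cw(D)\leq c$ if and only if there is a $[0,n]$-chain. We show that chains with overlapping ranges can be joined, and then that each short chain can be read off a small induced subdigraph.

\begin{lemma}\label{lem:glue}
If $D$ has a $[0,s+4c]$-chain $(A_i)$ and an $[s,s+4c+1]$-chain $(B_i)$, then it has a $[0,s+4c+1]$-chain.
\end{lemma}
\begin{proof}
Let $p=s+2c$, and choose $X\subseteq V$ minimizing $\delta(X)+\bigl||X|-p\bigr|$. Comparing $X$ with $A_p$ gives
\begin{equation}\label{eq:near}
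\delta(X)+\bigl||X|-p\bigr|\leq c.
\end{equation}
Comparing $X$ with an arbitrary $Z\subseteq V$ and using the triangle inequality gives
\begin{equation}\label{eq:min}
\delta(Z)\geq\delta(X)-\bigl||Z|-|X|\bigr|.
\end{equation}
We claim that every set $Y$ with $\delta(Y)\leq c$ has two properties.
\begin{enumerate}
\item[(a)] If $|Y|\leq p-2c$ then $Y\subseteq X$, and if $|Y|\geq p+2c$ then $X\subseteq Y$.
\item[(b)] Both $\delta(X\cap Y)$ and $\delta(X\cup Y)$ are at most $c$.
\end{enumerate}
In either case of (a), inequality~\eqref{eq:near} shows that $|X|$ and $|Y|$ differ, in the required direction, by at least $2c-(c-\delta(X))\geq\delta(X)+\delta(Y)$. So Lemma~\ref{lem:nest} applies.

Property (b) is clear if one of $X,Y$ contains the other, because $\delta(X)\leq c$. Otherwise the product $q=|X\setminus Y|\cdot|Y\setminus X|$ is at least as large as each of its factors. Then~\eqref{eq:min} shows that both $\delta(X\cap Y)$ and $\delta(X\cup Y)$ are at least $\delta(X)-q$. By Lemma~\ref{lem:sub} their sum is at most $\delta(X)-q+\delta(Y)$. Hence each is at most $\delta(Y)\leq c$.

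Now consider the sequence
\[
X\cap A_0,\ \dots,\ X\cap A_{s+4c},\quad X\cup B_s,\ \dots,\ X\cup B_{s+4c+1}.
\]
It starts with $\emptyset$. By (a), its first half ends with $X$, its second half starts with $X$, and its last set is $B_{s+4c+1}$. Each step adds at most one vertex, and by (b) each set is entered by at most $c$ arcs. Deleting repetitions leaves the required chain.
\end{proof}

For $s\in[0,n-4c-1]$ put
\[
a=\max(0,\;s-(c+w)),\qquad b=\min(n,\;s+4c+1+(c+w)).
\]
The \emph{window} $W_s$ consists of $\pre{b}\setminus\pre{a}$, the heads of the arcs entering $\pre{a}$, and the tails of the arcs entering $\pre{b}$. It has at most $(b-a)+2w\leq 6c+4w+1$ vertices.

\begin{lemma}\label{lem:lift}
If $\cw(D[W_s])\leq c$, then $D$ has an $[s,s+4c+1]$-chain.
\end{lemma}
\begin{proof}
Put $D'=D[W_s]$, $L=W_s\cap\pre{a}$, and $R=W_s\cap\pre{b}$. Then $|R|-|L|=b-a$, and both $\delta_{D'}(L)$ and $\delta_{D'}(R)$ are at most $w$. Fix an ordering of $D'$ of width at most $c$. For $i\in[s,s+4c+1]$, let $S_i$ be its prefix of size $|L|+i-a$.

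Either $a=0$ and $L=\emptyset$, or $|S_i|-|L|=i-a\geq c+w$. Likewise, either $b=n$ and $R=W_s$, or $|R|-|S_i|=b-i\geq c+w$. So Lemma~\ref{lem:nest}, applied in $D'$, gives $L\subseteq S_i\subseteq R$. Therefore the increasing sets $A_i=\pre{a}\cup S_i$ satisfy
\[
|A_i|=i,\qquad \pre{a}\subseteq A_i\subseteq\pre{b},\qquad A_i\cap W_s=S_i.
\]
Let $(u,v)$ be an arc entering $A_i$, so that $u\notin\pre{a}$ and $v\in\pre{b}$. Either $v\in\pre{b}\setminus\pre{a}$, or the arc enters $\pre{a}$. In both cases $v\in W_s$. Symmetrically, $u\in W_s$. Thus the arc enters $S_i$ in $D'$, and $\delta_D(A_i)\leq\delta_{D'}(S_i)\leq c$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:windows}]
If $n\leq 4c$, output $D$. Otherwise output $D[W_s]$ for all $s\in[0,n-4c-1]$. If $\cw(D)\leq c$, then all these digraphs have cutwidth at most $c$. Conversely, if they all do, then Lemma~\ref{lem:lift} gives an $[s,s+4c+1]$-chain for every $s$. Starting from $s=0$ and applying Lemma~\ref{lem:glue} for $s=1,\dots,n-4c-1$, we obtain a $[0,n]$-chain.
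\end{proof}

\section{Cutwidth-minimal semi-complete digraphs}\label{sec:obs}

Following~\cite{BPP}, call $D$ \emph{$c$-cutwidth-minimal} if $\cw(D)\geq c$ while all its proper induced subdigraphs have cutwidth at most $c-1$. That paper bounds the number of vertices by $24c^2+1$ in the semi-complete case, and gives examples with $2c+1$ vertices. The next bound is therefore optimal up to a constant factor.

\begin{theorem}\label{thm:obs}
For $c\geq1$, a $c$-cutwidth-minimal semi-complete digraph $D$ has at most $14c-9$ vertices.
\end{theorem}
\begin{proof}
Since $c\geq 1$, the digraph has at least two vertices. Take any vertex $u$, and let $v$ be the first vertex in an ordering of $D-u$ of width at most $c-1$. Then $v$ has indegree at most $c$ in $D$. Placing $v$ in front of an ordering of $D-v$ of width at most $c-1$ gives an ordering of $D$ of width at most $2c-1$.

Apply Proposition~\ref{prop:windows} with target $c-1$ and $w=2c-1$. Some output digraph has cutwidth at least $c$, so by minimality it is $D$ itself. It has at most $6(c-1)+4(2c-1)+1=14c-9$ vertices.
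\end{proof}

\section{Lower bounds}\label{sec:lower}

We turn to the hardness theorem of~\cite{BPP}.

\begin{theorem}\label{thm:lower}
Given a semi-complete digraph on $n$ vertices and an integer $k$, it is $\mathsf{NP}$-hard to decide whether the cutwidth is at most $k$, and also whether the \ola{}-cost is at most $k$. Under ETH:
\begin{itemize}
\item the first problem has no algorithm with running time $2^{o(n)}$ or $2^{o(\sqrt{k})}\cdot n^{\Oh(1)}$;
\item the second problem has no algorithm with running time $2^{o(n)}$ or $2^{o(k^{1/3})}\cdot n^{\Oh(1)}$.
\end{itemize}
\end{theorem}

Let $\varphi$ be a tidy formula with clauses $C_1,\dots,C_m$. We build a digraph $H$ on $n=6m$ vertices. For each $j$ and each variable $x$ of $C_j$, there are two vertices $(j,x)$ and $(j,\neg x)$. The arcs are of two kinds.
\begin{itemize}
\item If $x$ occurs in the clauses $C_{j_1},\dots,C_{j_p}$, add the \emph{variable cycle}
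\[
(j_1,x)\to(j_1,\neg x)\to(j_2,x)\to(j_2,\neg x)\to\dots\to(j_p,\neg x)\to(j_1,x).
\]
\item For each $j$, add a directed \emph{triangle} on $\{(j,\ell):\ell\in C_j\}$ and another on $\{(j,\neg\ell):\ell\in C_j\}$.
\end{itemize}
The variable cycles partition the vertex set, and so do the $2m$ triangles. Variable cycles have length at least $4$, and triangle arcs join vertices of different variables. Hence any two vertices of $H$ are joined by at most one arc.

For $i\in[0,n]$ put
\[
i^*=\min(i,n-i),\qquad \lambda(i)=i^*+\min(i^*,2m).
\]

\begin{lemma}\label{lem:red}
The digraph $H$ has the following properties.
\begin{enumerate}
\item Every vertex set $A$ satisfies $\delta_H(A)\leq\lambda(|A|)$.
\item If equality holds for some $A$ with $|A|=3m$, then $\varphi$ is NAE-satisfiable.
\item If $\varphi$ is NAE-satisfiable, then equality holds for all prefixes of some ordering.
\end{enumerate}
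\end{lemma}
\begin{proof}
(1) Let $i=|A|$. The variable-cycle arcs entering $A$ have distinct heads in $A$ and distinct tails outside $A$, so there are at most $i^*$ of them. A triangle has exactly one arc entering $A$ if it is \emph{split}, meaning that it meets both $A$ and its complement, and has none otherwise. As the triangles are disjoint, at most $\min(i^*,2m)$ of them are split.

(2) Both bounds in (1) must be attained. Thus $3m$ variable-cycle arcs enter $A$, and all $2m$ triangles are split. These $3m$ arcs are disjoint and cover all $6m$ vertices, so every variable cycle alternates between $A$ and its complement. Hence there is an assignment for which $A=\{(j,\ell):\ell\text{ is true}\}$. Since the triangles are split, this assignment NAE-satisfies $\varphi$.

(3) Fix an NAE-satisfying assignment, and call a vertex $(j,\ell)$ true or false according to the value of $\ell$. There are $3m$ vertices of each kind. They alternate along the variable cycles, and every triangle contains both kinds. Order the true vertices before the false ones, so that the first $2m$ vertices lie in distinct triangles and the last $2m$ vertices lie in distinct triangles.

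A prefix of size $i\leq 3m$ consists of true vertices, so $i$ variable-cycle arcs enter it. It meets $\min(i,2m)$ triangles and contains none of them entirely, so it splits that many. For a prefix of size $i\geq 3m$, the same argument counts the arcs leaving its complement, which consists of $n-i$ false vertices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $D$ be the complement of $H$: for $u\neq v$, the pair $(u,v)$ is an arc of $D$ exactly when it is not an arc of $H$. Then $D$ is semi-complete, and $\delta_D(A)=|A|(n-|A|)-\delta_H(A)$ for all $A$. Put $\mu(i)=i(n-i)-\lambda(i)$. By Lemma~\ref{lem:red}(1), every ordering $\pi$ satisfies
\begin{equation}\label{eq:mu}
\delta_D(\pre{i})\geq\mu(i)\qquad\text{for all }i\in[0,n].
\end{equation}
We have $\mu(i)=\mu(n-i)$. The difference $\mu(i)-\mu(i-1)$ equals $6m-2i-1>0$ for $1\leq i\leq 2m$, and $6m-2i\geq0$ for $2m<i\leq 3m$. So $\mu$ attains its maximum at $3m$. Set
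\[
k_1=\mu(3m)=9m^2-5m,\qquad k_2=\sum_{i=0}^n\mu(i)=\Oh(m^3).
\]

If $\varphi$ is NAE-satisfiable, then the ordering of Lemma~\ref{lem:red}(3) has width $k_1$ and cost $k_2$ in $D$. Conversely, if an ordering has width at most $k_1$ or cost at most $k_2$, then~\eqref{eq:mu} is an equality at $i=3m$. By Lemma~\ref{lem:red}(2), $\varphi$ is then NAE-satisfiable.

The reduction takes polynomial time, and each of $n$, $\sqrt{k_1}$, and $k_2^{1/3}$ is $\Oh(m)$. All the assertions now follow from Lemma~\ref{lem:nae}.
\end{proof}

\section{Conclusions}\label{sec:concl}

We have reproved the hardness theorem and the Turing kernel of~\cite{BPP}, and reduced the kernel and the obstruction bound from quadratic to linear. The two remaining kernelization results of that paper are the linear kernel for \ola{} and the conditional impossibility of a classical polynomial kernel for cutwidth. Both already have brief proofs through strongly connected components, and we have not repeated them. The $\mathsf{NP}$-hardness that the latter needs is supplied by Theorem~\ref{thm:lower}.

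We did not try to optimize constants. The largest $c$-cutwidth-minimal semi-complete digraph has between $2c+1$ and $14c-9$ vertices, and it would be interesting to determine the correct leading coefficient.

\end{document}
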